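# Every analytic set is an exceptional set for hypoellipticity and for global regularity in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of characterizing the differential operators with polynomial coefficients that are globally regular in the sense of Shubin. In one variable we give an explicit, decidable criterion for operators of every order. In two or more variables we show that the property has the greatest complexity its definition allows: the sets of parameters at which a polynomial family of operators can fail to be globally regular are exactly the analytic (Suslin) sets. The same holds for ordinary $C^\infty$ hypoellipticity. So neither property has a Borel characterization, even for operators of bounded order in the plane. Local solvability and regularity in the spaces $\mathcal S_\omega$ are also shown to be undecidable in the plane.

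## 1. Introduction

Let $P=\sum c_{\alpha\beta}x^\alpha D^\beta$, with $D=-i\partial$, be an operator with polynomial coefficients on $\mathbb R^n$. It is *globally regular* if $u\in\mathcal S'$ and $Pu\in\mathcal S$ imply $u\in\mathcal S$. It is *hypoelliptic* if a distribution $u$ is smooth on every open set on which $Pu$ is smooth. The *total degree* of $P$ is the largest $|\alpha|+|\beta|$ that occurs. Its *top part* is the corresponding homogeneous polynomial in $(x,\xi)$.

### Previous results

Shubin [20] gave a sufficient condition for global regularity. Wong [24] showed that the twisted Laplacian is globally regular although it fails that condition. Buzano and Oliaro [4] produced large classes of such examples by transforms of Wigner type. So did Boiti, Jornet and Oliaro [2], who also introduced *$\omega$-regularity*, in which $\mathcal S,\mathcal S'$ are replaced by Björck's spaces $\mathcal S_\omega,\mathcal S'_\omega$.

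For $n=1$, Nicola and Rodino [18] found a necessary and sufficient condition under a separation hypothesis on the roots of the Weyl symbol. Buzano and Oliaro [5] removed that hypothesis in total degree two, and treated the associated twisted operators on $\mathbb R^2$. They state the general characterization problem as open, already for ordinary differential operators of order greater than two.

Hypoellipticity has been characterized in important classes. These include operators with constant coefficients [13], ordinary differential operators [14], and homogeneous invariant operators on graded groups [12]. Maximal hypoellipticity is characterized in [1]. The familiar exceptional sets of parameters are discrete, as in [10], or Diophantine, as for global hypoellipticity on the torus [11]. For local solvability see also [6].

Hilbert's tenth problem has been used to show that the existence of power series solutions of linear equations in many variables is undecidable [8]. The same idea, applied to polynomials in harmonic oscillators, gives undecidability of global regularity when $n$ is large. Those examples still obey an explicit arithmetical criterion. I know of no earlier result excluding such a criterion in general, and of no earlier undecidability theorem for hypoellipticity or local solvability.

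### New results

A *polynomial family* is a finite sum $P_\lambda=\sum c_{\alpha\beta}(\lambda)x^\alpha D^\beta$ whose coefficients are polynomials in $\lambda\in\mathbb R^d$. It is *rational* if $c_{\alpha\beta}\in\mathbb Q(i)[\lambda]$.

Let $\mathbb N=\{0,1,\dots\}$. A set $E\subset\mathbb R^d$ is *analytic* if it is the projection of a closed subset of $\mathbb R^d\times\mathbb N^{\mathbb N}$. It is $\Sigma^1_1$ if the complement of that closed set can be taken to be the union of a computable sequence of basic open sets. Complements of $\Sigma^1_1$ sets are called $\Pi^1_1$. All Borel sets are analytic, but not conversely; see [17].

**Theorem A.** *Let $n\ge2$ and $E\subset\mathbb R^d$. The following are equivalent.*

1. *$E$ is analytic.*
2. *Some polynomial family on $\mathbb R^n$ fails to be globally regular exactly for $\lambda\in E$.*
3. *Some polynomial family on $\mathbb R^n$ fails to be hypoelliptic exactly for $\lambda\in E$.*

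*The operators can be taken elliptic, in the usual local sense, on $\mathbb R^n$ in (2) and on $\mathbb R^n\setminus\{0\}$ in (3). If $E$ is $\Sigma^1_1$, the families can be taken rational.*

**Corollary B.** *Let $n\ge2$.*

1. *For large $M$, neither the globally regular nor the hypoelliptic operators form a Borel subset of the finite-dimensional space of operators of total degree at most $M$.*
2. *For operators with coefficients in $\mathbb Q(i)$, both properties are $\Pi^1_1$-complete. In particular they are undecidable, and not definable in first-order arithmetic.*

An a priori inequality such as
$$\|u\|_s\le C(\|Pu\|_{s'}+\|u\|_{s''}),\qquad u\in C_c^\infty(K),$$
with fixed data is a closed condition on the coefficients of $P$. So no countable logical combination of such inequalities, algebraic conditions and Diophantine conditions can characterize either property.

By a *weight* we mean a continuous increasing function $\omega\ge0$ on $[0,\infty)$ such that $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ at infinity, $\int_1^\infty\omega(t)t^{-2}dt<\infty$, and $\omega(e^t)$ is convex.

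**Theorem C.** *Let $n\ge2$.*

1. *For every recursively enumerable $W\subset\mathbb N$ there is a rational family on $\mathbb R^n$, with $\lambda\in\mathbb R$, that fails to be locally solvable at $0$ exactly for $\lambda\in W$. Hence local solvability is undecidable.*
2. *For every weight $\omega$, $\omega$-regularity of operators on $\mathbb R^n$ with coefficients in $\mathbb Q(i)$ is undecidable.*

The restriction $n\ge2$ is sharp for global regularity. Let $n=1$ and let $P$ have total degree $m\ge1$. Conjugation by $e^{i\tau D^2/2}$ preserves global regularity and replaces $x$ by $x+\tau D$. Choosing a suitable real $\tau$ and dividing by a constant, we may assume
$$P=\partial^m+\sum_{j<m}p_j(x)\partial^j,\qquad \deg p_j\le m-j. \tag{1}$$
Let $P^+=P$, and let $P^-$ be its image under $x\mapsto-x$.

**Theorem D.** *For $\psi(x)=\sum_{k=1}^{2\cdot m!}\psi_kx^{k/m!}$ write, on $x>0$,*
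$$e^{-i\psi}P^\pm e^{i\psi}=\sum_{j=0}^m b_j(x)(x\partial)^j .$$
*The operator (1) is globally regular if and only if $\deg b_0>\max_{j\ge1}\deg b_j$ for both signs and all real $\psi_k$. Consequently, for $n=1$ the globally regular operators of bounded total degree form a semialgebraic set, and global regularity is decidable over $\mathbb Q(i)$.*

Here $\deg$ is the largest exponent of $x$, and $\deg0=-\infty$. Theorem D follows from classical asymptotic theory and is a global counterpart of Kannai's theorem [14]. The main result is Theorem A.

The operators we construct have large order. The principal symbols of the local examples vanish identically over the origin. Nothing is claimed about second-order operators or operators of principal type.

### Method

Section 2 realizes any finite system of equations $\sum c\,f(al+b)=0$ by one scalar operator in the plane. Sections 3 and 4 construct such systems whose singular solutions detect infinite paths in a graph. Section 5 converts global regularity into hypoellipticity without changing the dimension.

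Storing counters as exponents of primes is an idea of Minsky and Conway; see [7]. Conjugation by Fourier multipliers with polynomial phase is taken from [2]. We use it only on $\mathcal S$ and $\mathcal S'$.

## 2. From functional equations to one operator

In this section $\omega$ is a weight or $\log(1+t)$. For sequences on $\mathbb N^j$ put
$$\mathfrak s_\omega=\{u:\ u(k)=O(e^{-N\omega(\sqrt{|k|})})\text{ for all }N\},$$
$$\mathfrak s'_\omega=\{u:\ u(k)=O(e^{N\omega(\sqrt{|k|})})\text{ for some }N\}.$$
For $\omega=\log(1+t)$ these are the rapidly decreasing and the polynomially bounded sequences, written $\mathfrak s$ and $\mathfrak s'$. In that case $\omega$-regular means globally regular.

Hermite expansion identifies $\mathcal S_\omega,\mathcal S'_\omega$ with $\mathfrak s_\omega,\mathfrak s'_\omega$. This is classical for $\mathcal S$. For weights it is [3, Corollary 6.9], together with duality.

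Call a matrix $T(k,k')$ *moderate* if, for some $C$,

- $|T(k,k')|\le C(1+|k|)^C$ when $C^{-1}\le(1+|k'|)/(1+|k|)\le C$;
- $|T(k,k')|\le Ce^{-(|k|+|k'|)/C}$ otherwise.

Moderate matrices preserve $\mathfrak s_\omega$ and $\mathfrak s'_\omega$, because $\omega(2t)=O(\omega(t))$, $\log t=O(\omega(t))$ and $\omega(t)=o(t^2)$. We use the following fact.

**(N)** If $R$ has finite bandwidth and absolute row sums at most $1/2$, then $1+R$ has a moderate inverse.

Indeed, the entries of $\sum_j(-R)^j$ decay exponentially with the distance from the diagonal.

A *dilation system* $\Phi_\lambda$ is a finite list of finite sums
$$\Phi_\nu f(l)=\sum_{a,b}c_{\nu ab}(\lambda)f(al+b),\qquad l\in\mathbb N,\quad \nu=1,\dots,q,$$
with integers $a\ge1$, $b\ge0$ and $c_{\nu ab}\in\mathbb Q[\lambda]$. It is *$\omega$-regular* if the conditions $f\in\mathfrak s'_\omega$ and $\Phi_\nu f\in\mathfrak s_\omega$ for all $\nu$ imply $f\in\mathfrak s_\omega$.

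**Proposition 1.** *From a dilation system and $n\ge2$ one can compute a rational family $P_\lambda$ on $\mathbb R^n$ with the following properties, for all $\lambda$ and $\omega$.*

*(a) $P_\lambda$ is $\omega$-regular if and only if $\Phi_\lambda$ is.*

*(b) If $\Phi_\lambda$ has an infinite-dimensional kernel in $\mathfrak s$, then $P_\lambda$ has an infinite-dimensional kernel in $\mathcal S$.*

*(c) The top part of $P_\lambda$ is $t(\lambda)p(x,\xi)$, where $p$ is nonconstant and independent of $\lambda$, $t\in\mathbb Q[\lambda]$, and $t\ge1$.*

**Proof.** *Step 1: a boundary problem on $\mathbb N^2$.* Extend sequences by zero outside $\mathbb N^2$. For $j\in\mathbb Z$ and $(m,l)\in\mathbb N^2$ put
$$X^jv(m,l)=v(m+j,l),\qquad Y^jv(m,l)=v(m,l+j),\qquad S=Y^{-1}.$$
We call $v(m,\cdot)$ the $m$-th column of $v$.

Let $\Delta_a=1-X^aS$. Let $\Delta$ be the product of these commuting operators over the distinct $a$ that occur in the system. Each factor has the moderate inverse
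$$\Delta_a^{-1}g(m,l)=\sum_{j=0}^l g(m+aj,l-j).$$

Put $w=1+\sum a+\max b$, $m_\nu=\nu w$ and $K=(q+1)w$. Define $B=(B_1,\dots,B_q)$ by
$$B_\nu v(l)=(\Delta v)(m_\nu,l)+\sum_{a,b}c_{\nu ab}\,(S\Delta_a^{-1}\Delta v)(b,l).$$
Let $\iota f$ equal $f$ on the row $l=0$ and vanish elsewhere. Since $\Delta_a^{-1}\iota f(m,l)=f(m+al)$, we have
$$B_\nu\Delta^{-1}\iota f(0)=f(m_\nu),\qquad B_\nu\Delta^{-1}\iota f(l+1)=\Phi_\nu f(l). \tag{2}$$

The operator $\Delta_a^{-1}\Delta$ is a polynomial in $X$ and $S$. So $B_\nu$ involves only the columns in $[0,w)\cup[m_\nu,m_\nu+w)$. Column $m_\nu$ occurs with coefficient $1$ in $B_\nu$ and does not occur in any other $B_{\nu'}$.

Call the other $K-q$ columns in $[0,K)$ *free*, and denote them by $u_0,\dots,u_{K-q-1}$. Then $Bv=0$ is equivalent to
$$v(m,\cdot)=\sum_{i=0}^{K-q-1}C_{m,i}(S)u_i\qquad(0\le m<K), \tag{3}$$
with explicit $C_{m,i}\in\mathbb Q[\lambda,S]$. The rows of (3) that correspond to free columns just reproduce the $u_i$. Set $C_{m,i}=0$ for other $i$.

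*Step 2: a parametrization of $\ker B$ with polynomial coefficients.* For $|j|<K$, Lagrange interpolation gives $\pi_j(z,S)\in\mathbb Q[\lambda,z,S]$, of degree less than $2K$ in $z$, such that
$$\pi_j(2m+\varepsilon,S)=C_{m,m+j}(S)\qquad(0\le m<K,\ \varepsilon\in\{0,1\}).$$
Let $A(z)=z(z-1)\cdots(z-2K+1)$. For $z\ge2K$ we have $A(z)\ge(z/2K)^{2K}$. We can therefore compute $t\in\mathbb Q[\lambda]$, $t\ge1$, with the following property. For all real $\lambda$ and all $z\ge2K$, the moduli of the coefficients of the powers of $S$ in all the $\pi_j(z,S)$ have sum at most $tA(z)/2$.

Fix $\varepsilon\in\{0,1\}$ and set
$$Q=tA(2m+\varepsilon)X^{-q}+\sum_{|j|<K}\pi_j(2m+\varepsilon,S)X^j .$$
The first term vanishes for $m<K$. So $v=Qu$ satisfies (3) with $u_i=u(i,\cdot)$, and $BQ=0$.

Define $\Lambda v$ as follows. Its first $K-q$ columns are the free columns of $v$. For $i\ge K-q$, its $i$-th column is
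$$v(i+q,\cdot)\big/\big(tA(2i+2q+\varepsilon)\big).$$
Then $\Lambda$ is moderate and is injective on $\ker B$. Moreover $\Lambda Q=1+R$ with $R$ as in (N). It follows that, in both $\mathfrak s_\omega$ and $\mathfrak s'_\omega$, the operator $Q$ is a bijection onto $\ker B$, with inverse $(1+R)^{-1}\Lambda$.

*Step 3: one recurrence.* Put $L=Y\Delta Q$. We show that $L$ is $\omega$-regular exactly when $\Phi$ is.

Suppose $u\in\mathfrak s'_\omega\setminus\mathfrak s_\omega$ and $Lu\in\mathfrak s_\omega$. Let $g=\Delta Qu$ and $f=g(\cdot,0)$. Then $g\notin\mathfrak s_\omega$ and $g=\iota f+SLu$, so $f\notin\mathfrak s_\omega$. Since $B\Delta^{-1}g=0$, we have $B\Delta^{-1}\iota f\in\mathfrak s_\omega$. By (2), $\Phi f\in\mathfrak s_\omega$.

Conversely, suppose $f\in\mathfrak s'_\omega\setminus\mathfrak s_\omega$ and $\Phi f\in\mathfrak s_\omega$. Put $v=\Delta^{-1}\iota f$. By (2), $Bv\in\mathfrak s_\omega$. For each $\nu$, subtract $B_\nu v$ from column $m_\nu$. This gives $v'\in\ker B$ with $v'-v\in\mathfrak s_\omega$. Write $v'=Qu$. Then $u\notin\mathfrak s_\omega$, while $Lu=Y\Delta(v'-v)\in\mathfrak s_\omega$ because $Y\iota=0$.

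Finally, let $f\in\mathfrak s$ satisfy $\Phi f=0$ and the $q$ conditions $f(m_\nu)=0$. Then $v'=v$, and $f\mapsto u$ is an injective linear map into $\ker L\cap\mathfrak s$.

*Step 4: passage to $\mathbb N^n$.* Write $k=(k_1,k_2,k')\in\mathbb N^n$, with $k_1=2m+\varepsilon$ and $k_2=2l+\varepsilon'$. Let $L$ act on each copy of $\mathbb N^2$ obtained by fixing $\varepsilon,\varepsilon',k'$. Thus $X$ and $Y$ now shift $k_1$ and $k_2$ by two.

We have $X^aX^j=X^{a+j}$ for $a\ge0$, and $YS^j=Y^{1-j}$ for $j\ge0$. Hence, for some $M$,
$$L=\sum_{|i|,|j|\le M}\ell_{ij}(k_1,\lambda)X^iY^j,$$
where the $\ell_{ij}$ are rational polynomials of degree at most $2K$ in $k_1$.

If $n\ge3$, choose $t_1\in\mathbb Q[\lambda]$, $t_1\ge1$, with $\sum|\ell_{ij}|\le t_1(1+k_1)^{2K}/2$. Add to $L$ the diagonal operator $t_1(1+k_1)^{2K}|k'|$. This changes nothing on $\{k'=0\}$, and by (N) it makes $L$ invertible on $\{k'\ne0\}$. In every dimension, $L$ now satisfies the sequence versions of (a) and (b).

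*Step 5: a differential operator.* In one variable let $h_k$ be the Hermite functions, $Z_\pm=x\mp\partial$, and $N=Z_+Z_-/2$. Then $Nh_k=kh_k$. Put
$$\gamma_0=\gamma_1=1,\qquad \gamma_{k+2}=\gamma_k\,\frac{2\sqrt{(k+1)(k+2)}}{2k+1}.$$
By induction $1\le\gamma_k\le2k+1$, so we may use the basis $\gamma_kh_k$ in place of $h_k$. On coefficient sequences in this basis,
$$Z_+^2u(k)=(2k-3)u(k-2),\qquad Z_-^2u(k)=\frac{4(k+1)(k+2)}{2k+1}\,u(k+2).$$
Iterating gives, for $j\ge1$,
$$\prod_{i=1}^j(2N+1-4i)\,X^{-j}=Z_+^{2j},\qquad 4^j\prod_{i=1}^{2j}(N+i)\,X^j=\prod_{i=0}^{j-1}(2N+4i+1)\,Z_-^{2j}.$$

Let $r(z)=\prod_{i=1}^{2M}(z+i)\prod_{i=1}^M(2z+1-4i)$. For $|j|\le M$, these identities show that $r(N)X^j$ is a differential operator with polynomial coefficients. Its top part is $2^M\varrho^{3M}\zeta^j$, where
$$\varrho=(x^2+\xi^2)/2,\qquad \zeta=(x+i\xi)/(x-i\xi).$$

Use the product basis on $\mathbb R^n$ and set $P_\lambda=r(N_1)r(N_2)L$. Since $r$ has no zero in $\mathbb N$, the factor $r(N_1)r(N_2)$ is invertible on all our spaces. This proves (a) and (b).

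For $n=2$ the top part of $P_\lambda$ is
$$t(\lambda)\,4^M\varrho_1^{2K}(\varrho_1\varrho_2)^{3M}\,\zeta_2\zeta_1^{-q}\prod_a(1-\zeta_1^a/\zeta_2).$$
For $n\ge3$ it is $t_1(\lambda)4^M\varrho_1^{2K}(\varrho_1\varrho_2)^{3M}(\varrho_3+\dots+\varrho_n)$. Both are nonzero, which proves (c). ∎

## 3. What dilation systems can express

In Sections 3 and 4, sequences are indexed by the positive integers, and we use only $\mathfrak s$ and $\mathfrak s'$. For a prime $p$ let
$$U_pf(m)=f(pm),\qquad V_pf(m)=\begin{cases}f(m/p)&\text{if }p\mid m,\\0&\text{otherwise.}\end{cases}$$
Let $\mathcal R_0$ be the $\mathbb Q[\lambda]$-algebra generated by these operators. Let $\mathcal R_{j+1}$ be generated by $\mathcal R_j$ and the inverses of those of its elements that are bijective on both $\mathfrak s$ and $\mathfrak s'$ for every $\lambda\in\mathbb R^d$. Put $\mathcal R=\bigcup_j\mathcal R_j$.

**Lemma 2.** *For every finite homogeneous linear system with coefficients in $\mathcal R$ there is a dilation system with the following property. For each $\lambda$, the two systems have isomorphic solution spaces in $\mathfrak s$, and also in $\mathfrak s'/\mathfrak s$.*

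**Proof.** We use the standard linearization of rational expressions. Replace a subexpression $T^{-1}F$ by a new unknown $g$, and add the equation $Tg=F$. Since $T$ is bijective on $\mathfrak s$ and on $\mathfrak s'/\mathfrak s$, both solution spaces are preserved. Finitely many such steps give a system over $\mathcal R_0$.

A word in the $U_p,V_p$ sends $f$ to $m\mapsto\mathbf 1_{k\mid m}f(rm)$, for some integer $k\ge1$ and rational $r>0$ with $rk\in\mathbb N$. Split each equation into residue classes modulo a common multiple of these $k$. Finally, interleave the unknowns $f_0,\dots,f_{J-1}$ by setting $f(J(m-1)+j)=f_j(m)$. The result is a dilation system. ∎

Fix distinct primes $p_0,\dots,p_r$. Write each positive integer as $m=c\prod p_i^{e_i}$, with $c$ prime to all the $p_i$. We call the $e_i$ *registers* and $|e|=\sum e_i$ the *mass*. Define the *size*
$$\langle e,c\rangle=2^{|e|}c .$$
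Since $\langle e,c\rangle\le m\le\langle e,c\rangle^C$, rapid decrease and polynomial growth can be measured by the size.

The projection $\Pi_i=1-V_{p_i}U_{p_i}$ onto $\{e_i=0\}$ belongs to $\mathcal R$. For $i\ne j$, let the *merge* $M_{ij}$ be the push-forward, that is, summation over fibres, under the map that empties register $i$ into register $j$.

**Lemma 3.** *The following operators belong to $\mathcal R$.*

1. *The merges $M_{ij}$.*
2. *$\theta\,\Pi_0$, where $\theta$ is a quotient of polynomials in $\mathbb Q[e,\lambda]$ whose denominator is at least $1$ for all $e,\lambda$.*
3. *$\theta^{e_i}\Pi_0\Pi_1$, where $i\ge2$ and $\theta$ is as in (2), satisfies $0<\theta\le1$, and does not depend on $e_1$ or $e_i$.*

**Proof.** The operator $T_{ij}=V_{p_j}U_{p_i}$ acts on point masses by moving one unit from register $i$ to register $j$. It kills them if $e_i=0$. The matrix $\sum_kT_{ij}^k$ connects only points of equal size. Each of its rows has at most $|e|+1$ nonzero entries, all bounded by $1$. So it inverts $1-T_{ij}$ on $\mathfrak s$ and on $\mathfrak s'$. Part (1) follows from
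$$M_{ij}=\Pi_i(1-T_{ij})^{-1}.$$

Since $(1-T_{i0})^{-2}=\sum_k(k+1)T_{i0}^k$, we have
$$(e_i+1)\Pi_0=M_{0i}\Pi_i(1-T_{i0})^{-2}\Pi_0\qquad(i\ne0).$$
This proves (2) for polynomials. If a polynomial $g$ is at least $1$, then $g\Pi_0+1-\Pi_0$ is invertible on $\mathfrak s$ and $\mathfrak s'$. This gives (2) in general.

For (3), the argument of the first paragraph also inverts $1-\theta\Pi_0T_{i1}$, and
$$\theta^{e_i}\Pi_0\Pi_1=M_{1i}\Pi_i(1-\theta\Pi_0T_{i1})^{-1}\Pi_0\Pi_1 .\qquad∎$$

## 4. Encoding analytic sets

For $y=(\tau,k,a,b)\in\mathbb N\times\mathbb N\times\mathbb N^d\times\mathbb N^d$ put
$$r(y)=\frac{a-b}{k+1},\qquad \eta_\lambda(y)=\frac1{(k+1)^2}+\|\lambda-r(y)\|^2,\qquad \theta_\lambda(y)=\frac{\eta_\lambda(y)}{1+\eta_\lambda(y)}.$$
Then $0<\theta_\lambda<1$, and $\theta_\lambda$ is a quotient as in Lemma 3. Along a sequence $y^j$ we have $\theta_\lambda(y^j)\to0$ exactly when $k_j\to\infty$ and $r(y^j)\to\lambda$.

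**Lemma 4.** *Let $E\subset\mathbb R^d$ be $\Sigma^1_1$. There is a computable relation $y\rightsquigarrow y'$ such that $\lambda\in E$ if and only if there is an infinite chain $y^0\rightsquigarrow y^1\rightsquigarrow\cdots$ with $\theta_\lambda(y^j)\to0$.*

**Proof.** Write $E$ as the projection of a set $C$ whose complement is the union of a computable sequence $B_i\times[\sigma_i]$. Here $B_i$ is an open rational box, possibly empty, and $[\sigma_i]$ is the set of infinite extensions of a finite sequence $\sigma_i$. Regard $\tau$ as the code of a finite sequence.

Declare $y\rightsquigarrow y'$ if the following two conditions hold.

- $\tau'$ properly extends $\tau$.
- There is no $i\le k'$ such that $\tau'$ extends $\sigma_i$ and $B_i$ contains the closed cube with centre $r(y')$ and half-side $1/(k'+1)$.

Suppose $(\lambda,\alpha)\in C$. Take $\tau_j=\alpha|_j$ and $k_j=j$, and choose $r(y^j)$ so that the cube contains $\lambda$. This gives a chain as required.

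Conversely, given such a chain, let $\alpha=\bigcup\tau_j$. The cubes shrink to $\lambda$. If $(\lambda,\alpha)$ lay in $B_i\times[\sigma_i]$, the second condition would fail for large $j$. So $(\lambda,\alpha)\in C$. ∎

**Proposition 5.** *For every $\Sigma^1_1$ set $E\subset\mathbb R^d$ there is a dilation system that has a nonzero solution in $\mathfrak s'/\mathfrak s$ exactly when $\lambda\in E$.*

**Proof.** By the Davis–Putnam–Robinson–Matiyasevich theorem [16], every recursively enumerable relation is Diophantine. So there is an integer polynomial $F$ such that $y\rightsquigarrow y'$ if and only if $F(y,y',z)=0$ for some tuple $z$ of natural numbers.

Choose an integer polynomial $J(y,h,y',z)$ that is injective on tuples of natural numbers and satisfies
$$J>2(|y|+h+|y'|+|z|).$$
For example, iterate the pairing $(u,v)\mapsto(u+v)^2+u$, double the result and add one.

*The graph.* Use registers $e_0,e_1$, together with further registers grouped as $y,h,s,y',z,w$, where $h,s,w$ are single registers. Registers that are not displayed are zero.

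A *vertex* is a register vector $v=(y,h,s)$. A *candidate* is a register vector $\epsilon=(y,h,y',z,w)$. A candidate is an *edge* if
$$G(\epsilon):=F(y,y',z)^2+\big(|\epsilon|-J(y,h,y',z)\big)^2=0 .$$
To each candidate associate two vertices,
$$\operatorname{tail}\epsilon=(y,\ h,\ |y'|+|z|+w),\qquad \operatorname{head}\epsilon=(y',\ |y|+h+|z|+w,\ 0).$$
Both maps preserve mass. Their push-forwards, with $c$ left unchanged, are given by products of merges. Since $J$ is injective, distinct edges have distinct masses. So both maps are injective on edges.

*The system.* Let $U$ be the shift $Uf(\dots,s,\dots)=f(\dots,s+1,\dots)$, and let $\Pi_s$ be the projection onto $\{s=0\}$. Consider the following equations for two sequences $\varphi,\chi$.

- (E1) $\varphi$ vanishes off the candidates, and $\chi$ vanishes off the vertices.
- (E2) $G\varphi=0$.
- (E3) $\Pi_s\chi=\operatorname{head}_*\varphi$.
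- (E4) $\chi=U(\chi+\operatorname{tail}_*\varphi)$.
- (E5) $\theta_\lambda(y)^{h+s}\chi=0$.

Condition (E1) is expressed by the projections $\Pi_i$. It allows us to insert $\Pi_0\Pi_1$ in (E2) and (E5). By Lemma 3 this is a system over $\mathcal R$. By Lemma 2 it suffices to show that it has a nonzero solution in $\mathfrak s'/\mathfrak s$ exactly when $\lambda\in E$.

*A chain gives a solution.* Let $y^j$ be a chain as in Lemma 4, and choose $z^j$ with $F(y^j,y^{j+1},z^j)=0$. Put $h_0=0$. Given $h_j$, there is a unique $w_j\ge1$ for which $\epsilon_j=(y^j,h_j,y^{j+1},z^j,w_j)$ is an edge. Define $s_j\ge1$ and $h_{j+1}$ by
$$\operatorname{tail}\epsilon_j=(y^j,h_j,s_j),\qquad \operatorname{head}\epsilon_j=(y^{j+1},h_{j+1},0).$$
The masses $|y^j|+h_j$ increase strictly.

Let $\varphi$ be the indicator function of the $\epsilon_j$. Let $\chi$ be the indicator function of the vertices $(y^j,h_j,s)$ with $0\le s<s_j$. In both cases take $c=1$. These sequences are bounded and are not in $\mathfrak s$.

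Equations (E1), (E2) and (E4) hold exactly. Equation (E3) fails only at the single point $(y^0,0,0)$.

For $j\ge1$, the lower bound on $J$ gives $h_j\ge|y^j|$. So at a vertex $v=(y^j,h_j,s)$, the left side of (E5) is at most $\theta_\lambda(y^j)^{|v|/2}$. Since $\theta_\lambda(y^j)\to0$, this is $O(2^{-N|v|})$ on the support of $\chi$, for every $N$. Thus (E5) holds modulo $\mathfrak s$.

*A solution gives a chain.* Let $\varphi,\chi\in\mathfrak s'$ solve the system modulo $\mathfrak s$, and suppose they are not both in $\mathfrak s$. We have $G\ge1$ at candidates that are not edges. By (E1) and (E2) we may therefore assume that $\varphi$ is supported on edges and $\chi$ on vertices.

By (E3), the difference $\varphi(\epsilon,c)-\chi(\operatorname{head}\epsilon,c)$ is rapidly decreasing on edges. In particular $\chi\notin\mathfrak s$.

The *successors* of $v=(y,h,s)$ are $v^+=(y,h,s+1)$ and, if $v^+$ is the tail of an edge, the head of that edge. There are at most two, and each has mass $|v|+1$. Equations (E3) and (E4) give
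$$\chi(v,c)=\sum_{v'\text{ successor of }v}\chi(v',c)+\rho(v,c),\qquad\rho\in\mathfrak s. \tag{4}$$

Since $\chi\notin\mathfrak s$, there is $N\ge2$ such that
$$|\chi(v,c)|\ge\langle v,c\rangle^{-N} \tag{5}$$
at points of arbitrarily large size. Choose such a point beyond the size at which $|\rho|\le\frac12\langle\cdot\rangle^{-N}$ starts to hold. By (4), some successor $v'$ satisfies
$$|\chi(v',c)|\ge\tfrac14\langle v,c\rangle^{-N}\ge\langle v',c\rangle^{-N}.$$
Repeating this, we obtain an infinite path of successors, with $c$ fixed, along which (5) holds.

Along this path, (E5) gives for every $M$
$$\theta_\lambda(y)^{|v|}\le\theta_\lambda(y)^{h+s}\le C_M2^{-M|v|}.$$
Hence $\theta_\lambda(y)\to0$ along the path. Since $\theta_\lambda>0$, the component $y$ is not eventually constant. So the path passes through infinitely many edges. Between edges $y$ is constant, and each edge replaces $y$ by some $y'$ with $y\rightsquigarrow y'$. By Lemma 4, $\lambda\in E$. ∎

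## 5. From global regularity to hypoellipticity

**Proposition 6.** *Let $P_\lambda$ be a rational family on $\mathbb R^n$ satisfying Proposition 1(c). There are rational families $\widetilde P_\lambda$, elliptic on $\mathbb R^n$, and $P_\lambda^\flat$, elliptic on $\mathbb R^n\setminus\{0\}$, such that for every $\lambda$:*

*(a) $\widetilde P_\lambda$ is conjugate to $P_\lambda$ by an automorphism of $\mathcal S'$ that restricts to an automorphism of $\mathcal S$.*

*(b) $P^\flat_\lambda$ is hypoelliptic if and only if $P_\lambda$ is globally regular.*

*(c) If $P_\lambda$ has an infinite-dimensional kernel in $\mathcal S$, then the transpose of $P_\lambda^\flat$ is not locally solvable at $0$.*

**Proof.** *Making the operator elliptic.* Choose a rational point with $p(x_0,\xi_0)\ne0$ and $x_0\ne0$. Choose a rational symmetric matrix $B$ with $Bx_0=\xi_0$. Conjugation by $e^{ix\cdot Bx/2}$ replaces $D$ by $D+Bx$. After this and a rational linear change of variables, we may assume that $p(x,0)\ne0$ at $x=(1,0,\dots,0)$.

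For a small rational $\delta>0$ we then have $p(x,0)\neq0$ on the cone $\{x_1>0,\ |x'|\le\delta x_1\}$. Put $\phi(\xi)=\xi_1^3/3+\delta^2\xi_1|\xi'|^2$. Its gradient
$$\nabla\phi(\xi)=(\xi_1^2+\delta^2|\xi'|^2,\ 2\delta^2\xi_1\xi')$$
lies in that cone for every $\xi\ne0$. Hence
$$\sigma(\xi)=p(\nabla\phi(\xi),0)$$
is homogeneous of degree $\mu=2\deg p$ and does not vanish on $\mathbb R^n\setminus\{0\}$.

Conjugation by $e^{i\phi(D)}$ replaces $x$ by $x+\nabla\phi(D)$. It sends $x^\alpha D^\beta$ to an operator of total degree at most $2|\alpha|+|\beta|$. So the new top part is $t\sigma(\xi)$. A last conjugation, by $e^{i|x|^2/2}$, gives an operator $\widetilde P$ with top part $t\sigma(x+\xi)$.

This proves (a). The operator $\widetilde P$ is elliptic, with principal symbol $t\sigma(\xi)$, and it has the form
$$\widetilde P=t\sigma(x)+\sum_{|\alpha|<\mu}c_{\alpha\beta}x^\alpha D^\beta .$$

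*Moving infinity to the origin.* Put $\rho=\sigma\bar\sigma$ and $x=\kappa(y)=y/\rho(y)$. This is a diffeomorphism of $\mathbb R^n\setminus\{0\}$, homogeneous of degree $1-2\mu$. It transforms $\partial_{x_j}$ into the polynomial vector field
$$W_j=\rho\,\partial_{y_j}-\frac{\partial_{y_j}\rho}{2\mu-1}\;y\cdot\partial_y,$$
since $W_j\kappa_l=\delta_{jl}$. Therefore it transforms $\sigma(x)^{-1}\widetilde P$ into
$$P^\flat=t+\sum_{|\alpha|<\mu}c_{\alpha\beta}\,y^\alpha\,\bar\sigma(y)\,\rho(y)^{\mu-1-|\alpha|}(-iW)^\beta .$$
This operator has polynomial coefficients and is elliptic off $0$. We need two further facts.

(i) *$P^\flat$ is bijective on formal power series at $0$, and on distributions supported at $0$.* Indeed, every term of $P^\flat-t$ strictly raises the degree of homogeneity. So the Neumann series converges formally in the first space, and it terminates on each element of the second.

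(ii) *Composition with $\kappa$ identifies the Schwartz functions that vanish near $x=0$ with the test functions that are flat at $y=0$.* This holds because all derivatives of $\kappa$ and $\kappa^{-1}$ are homogeneous. By duality and the Hahn–Banach theorem, it also identifies the temperate distributions that vanish near $x=0$ with the restrictions to $\{y\ne0\}$ of compactly supported distributions.

*Proof of (b).* Suppose $\widetilde P$ is globally regular and $P^\flat w$ is smooth near $0$. By ellipticity off $0$, we may cut $w$ off and assume that $w$ has compact support and $P^\flat w\in C_c^\infty$.

By (i) and Borel's lemma, we may subtract a test function from $w$ so that $P^\flat w$ is flat at $0$. By (ii), $u=w\circ\kappa^{-1}$ is temperate and $\widetilde Pu\in\mathcal S$. Hence $u\in\mathcal S$, and $w$ agrees off $0$ with a smooth function $w_1$. Now $P^\flat(w-w_1)$ is smooth and supported at $0$, so it vanishes. By (i), $w=w_1$.

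Conversely, suppose $P^\flat$ is hypoelliptic, $u\in\mathcal S'$ and $\widetilde Pu\in\mathcal S$. Then $u$ is smooth, and we may assume that it vanishes near $0$. Extend $u\circ\kappa$ to a compactly supported distribution $w$.

The distribution $P^\flat w$ is a flat test function plus a distribution supported at $0$. By (i) we may change the extension so that the latter vanishes. Then $w$ is smooth by hypoellipticity, and it is flat by (i). So $u\in\mathcal S$.

*Proof of (c).* Local solvability at $0$ means solvability in distributions, on a fixed neighbourhood of $0$, for every test function on that neighbourhood. Suppose the transpose of $P^\flat$ has this property. Hörmander's inequality [13, Lemma 6.1.2] gives $C$, $k$ and a neighbourhood $O$ of $0$ such that
$$\Big|\int fv\,dy\Big|\le C\|f\|_{C^k}\|P^\flat v\|_{C^k},\qquad f,v\in C_c^\infty(O).$$

Let $\chi(x)$ be smooth, zero on a sufficiently large ball, and equal to $1$ outside a larger ball $B'$. Take $u\in\ker\widetilde P\cap\mathcal S$ and $g\in\mathcal S$. Apply the inequality to
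$$v=(\chi u)\circ\kappa,\qquad f=|\det\kappa'|\,(\chi g)\circ\kappa .$$
Both $\widetilde P(\chi u)$ and $(1-\chi^2)u$ are supported in $\overline{B'}$. Writing $H=|x|^2+|D|^2$, we obtain, for some fixed $j$,
$$\Big|\int gu\,dx\Big|\le C\|H^jg\|_{L^2}\,\|u\|_{C^{k+\mu}(\overline{B'})}.$$
Combining this with interior elliptic estimates for $\widetilde Pu=0$ gives
$$\|H^{-j}u\|_{L^2}\le C\|u\|_{C^{k+\mu}(\overline{B'})}\le C'\|H^{-j-1}u\|_{L^2}.$$
Since $H^{-1}$ is compact, $\ker\widetilde P\cap\mathcal S$ is finite-dimensional. ∎

## 6. Proofs of Theorem A, Corollary B and Theorem C

**Proof of Theorem A.** If $E$ is $\Sigma^1_1$, Propositions 5, 1 and 6 give rational families $\widetilde P_\lambda$ and $P^\flat_\lambda$ as in (2) and (3).

Now let $E$ be analytic. List all basic open subsets of $\mathbb R^d\times\mathbb N^{\mathbb N}$ computably as $O_1,O_2,\dots$. Then $E$ is the projection of the complement of $\bigcup_{i\in I}O_i$, for some set $I$.

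Consider the triples $(\lambda,\beta,\alpha)$ such that $\beta$ lies in the ternary Cantor set and $(\lambda,\alpha)\notin O_i$ whenever the $i$-th digit of $\beta$ is $2$. The complement of this set is a computable union of basic open sets. So its projection $\widehat E\subset\mathbb R^{d+1}$ is $\Sigma^1_1$. The set $E$ is the section of $\widehat E$ at $\beta=\sum_{i\in I}2\cdot3^{-i}$. Substituting this value in the families for $\widehat E$ proves (2) and (3).

For the converse, represent $u\in\mathcal S'$ by its Hermite coefficients. The conditions $u\in\mathcal S'$, $Pu\in\mathcal S$ and $u\notin\mathcal S$ are arithmetical in these coefficients and those of $P$. In particular they are Borel.

Similarly, fix for each rational ball a computable sequence of cutoff functions $\psi$ exhausting it. Hypoellipticity fails exactly when, for some $u\in\mathcal S'$ and some ball, all the $\psi Pu$ lie in $\mathcal S$ but some $\psi u$ does not. The Hermite matrix of $\psi$ is computable, so these conditions are again arithmetical.

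Projecting out $u$ shows that each failure set is $\Sigma^1_1$ in the coefficients of $P$, uniformly in the degree. Its preimage under a polynomial family is analytic. ∎

**Proof of Corollary B.** For (1), apply Theorem A to an analytic set that is not Borel. The map $\lambda\mapsto P_\lambda$ is continuous and has bounded total degree.

For (2), we have just shown that both properties are $\Pi^1_1$. If $E\subset\mathbb N$ is $\Sigma^1_1$, take a rational family for $E\subset\mathbb R$. The computable map $j\mapsto P_j$ reduces $\mathbb N\setminus E$ to the property in question. ∎

**Proof of Theorem C(1).** By [16], $W$ is the projection to $e_1$ of the set of zeros in $\mathbb N^r$ of an integer polynomial $F(e_1,\dots,e_r)$. Put $G_\lambda=(e_1-\lambda)^2+F^2$, and consider the equation
$$(G_\lambda\Pi_0+1-\Pi_0)f=0 .$$
Apply Lemmas 3 and 2, and then Propositions 1 and 6.

If $\lambda\notin W$, then $\inf G_\lambda>0$, so the equation has no nonzero solution in $\mathfrak s'/\mathfrak s$. Hence $P_\lambda^\flat$ is hypoelliptic. The transpose of a hypoelliptic operator is locally solvable [22, Theorem 52.2].

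If $\lambda\in W$, choose $e$ with $e_0=0$ and $G_\lambda(e)=0$. The point masses at $(e,c)$, with $c$ varying, span an infinite-dimensional space of solutions in $\mathfrak s$. By Propositions 1(b) and 6(c), the transpose of $P^\flat_\lambda$ is not locally solvable at $0$.

So the transposes form the required family. ∎

**Proof of Theorem C(2).** A Fractran program [7] is a list of positive rationals $r_1,\dots,r_k$. It sends a positive integer $m$ to $r_im$, for the first $i$ such that $r_im$ is an integer. It halts if there is no such $i$. It is undecidable whether a program halts from every starting value [9, Theorem 2.2].

Multiply all the $r_i$ by one large prime that divides none of their denominators. This does not affect halting, and the resulting partial map $T$ satisfies $T(m)>m$. Define
$$\Phi f(m)=\begin{cases}f(m)-f(T(m))&\text{if $T(m)$ is defined,}\\ f(m)&\text{otherwise.}\end{cases}$$
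Splitting into residue classes modulo a common denominator, and shifting the index by one, turns $\Phi$ into a dilation system.

If every orbit halts, then $|f(m)|\le\sum_{m'\ge m}|\Phi f(m')|$, so the system is $\omega$-regular. Otherwise, the indicator function of the starting values that never halt is a bounded solution with infinite support, so the system is not $\omega$-regular. Proposition 1 is effective, which completes the reduction. ∎

## 7. One variable: proof of Theorem D

Write $Pu=f$ as the companion system $U'=A(x)U+F$, where $U=(u,u',\dots,u^{(m-1)})$. We use two classical facts.

- By the Hukuhara–Turrittin theorem [23, §19], for large positive $x$ there is a fundamental matrix $\Psi(x)\operatorname{diag}(e^{q_1},\dots,e^{q_m})$, with $\Psi$ and $\Psi^{-1}$ polynomially bounded.
- The *exponential parts* $q_j$ are polynomials in $x^{1/m!}$ without constant term. Such a polynomial $q$ is an exponential part exactly when $e^{-q}Pe^q=\sum b_j(x)(x\partial)^j$ has a nonconstant indicial polynomial at infinity, that is, when $\deg b_0\le\max_{j\ge1}\deg b_j$ [19, Chapter 3].

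If $\deg q>2$, then (1) gives $\deg b_0=m\deg q'>\deg b_j$ for all $j\ge1$. So every exponential part has degree at most $2$. The condition of Theorem D therefore says that $\operatorname{Re}q_j\not\equiv0$ for all $j$, at both ends of the line.

*Necessity.* Suppose $\operatorname{Re}q_j\equiv0$ at $+\infty$. The corresponding solution $U$ has both $|U|$ and $|U|^{-1}$ polynomially bounded. Multiply its first component by a smooth cutoff that is supported near $+\infty$ and equals $1$ for large $x$. This gives $u\in\mathcal S'\setminus\mathcal S$ with $Pu\in C_c^\infty$. The other end is treated in the same way.

*Sufficiency.* Let $u\in\mathcal S'$ and $Pu\in\mathcal S$. Then $U$ is smooth. We first show that it is polynomially bounded.

Let $\mathcal E(x,s)$ be the propagator of the system. On the interval $|s-x|\le(1+|x|)^{-m}$ it is uniformly bounded, by Gronwall's inequality. Each of its $s$-derivatives is polynomially bounded there, because $\partial_s\mathcal E=-\mathcal EA(s)$. Average the identity
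$$U(x)=\mathcal E(x,s)U(s)+\int_s^x\mathcal E(x,s')F(s')\,ds'$$
in $s$ against a bump function of mass one, rescaled to that interval. This expresses $U(x)$, up to a bounded term, as the pairing of $U\in\mathcal S'$ with test functions whose Schwartz seminorms grow polynomially in $x$. So $U$ is polynomially bounded.

The components of $Z=\Psi^{-1}U$ are thus polynomially bounded. They satisfy $Z_j'=q_j'Z_j+g_j$, with $g_j$ rapidly decreasing. By hypothesis $\operatorname{Re}q_j\sim cx^\gamma$ with $c\ne0$ and $\gamma>0$, and $\operatorname{Re}q_j$ is eventually monotone.

If $c<0$, write
$$Z_j(x)=Ce^{q_j(x)}+\int_{x_0}^xe^{q_j(x)-q_j(s)}g_j(s)\,ds .$$
Splitting the integral at $x/2$ shows that $Z_j$ is rapidly decreasing.

If $c>0$, write
$$Z_j(x)=Ce^{q_j(x)}-\int_x^\infty e^{q_j(x)-q_j(s)}g_j(s)\,ds .$$
The integral is rapidly decreasing, and the polynomial bound forces $C=0$.

Hence $U$ decreases rapidly at $+\infty$, and likewise at $-\infty$. By the equation, so do all its derivatives. Thus $u\in\mathcal S$.

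Finally, for fixed $m$ the criterion, including the choice of $\tau$ in (1), is an explicit first-order formula over the real field in the real and imaginary parts of the coefficients of $P$. Semialgebraicity and decidability follow from Tarski's quantifier elimination [21]. ∎

**Remark.** Theorem A is similar in form to Kaufman's theorem [15] that every bounded analytic subset of $\mathbb C$ is the point spectrum of a bounded operator on a separable Banach space. Here the operators belong to a finite-dimensional space of differential operators.
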